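# The universal property of the Weil module and an integral theta correspondence in the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trias constructed the Weil representation over a cyclotomic ring $\mathcal A$ and showed that the construction commutes with base change. For $\mathrm{Mp}_{2n}$ over a non-archimedean local field, with $n\ge2$, we prove that his module is universal among all representations of rank at most one, over every $\mathcal A$-algebra. We classify all families of Weil representations over all $\mathbb Z[1/p]$-algebras, and so determine exactly the rings of definition. More generally, for every $r<n$ we prove an equivalence between representations of pure rank $r$ and representations of the orthogonal groups in $r$ variables. We also show that the stable range theta functor is exact precisely when the pro-order of the orthogonal group is invertible, and that it is then fully faithful.

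## 1. Introduction

Let $F$ be a non-archimedean local field of characteristic not 2. Let $\varpi$ be a uniformiser, and let the residue field have order $q$ and characteristic $p$. We allow $p=2$. Let $G=G_n$ be the metaplectic double cover of $\mathrm{Sp}_{2n}(F)$, with kernel $\{1,z\}$.

Put $\mathcal A=\mathbb Z[1/p,\mu_{p^\infty}]$ if $\operatorname{char}F=0$, and $\mathcal A=\mathbb Z[1/p,\mu_p]$ otherwise. Fix a non-trivial smooth character $\psi:F\to\mathcal A^\times$. Coefficient rings are commutative, and $R$ is an $\mathcal A$-algebra unless stated otherwise. All representations are smooth. They need not be admissible, finitely generated or genuine.

### 1.1. Previous results

Following work of Shin [S] and Chinello–Turchetti [CT], Trias [T1] constructed the Weil representation over every $\mathcal A$-algebra. His main theorem is that the representations so constructed are scalar extensions of the one over $\mathcal A$. It does not classify families of Weil representations in general. He also predicted an integral theta correspondence, with a transfer of characters of Bernstein centres and a "torsion principle" at non-banal primes.

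Cliff–McNeilly [CM] realised the Weil representation over a number field for odd $p$. Trias [T3] determined the character fields and Schur indices for all $p$, by an explicit descent that also applies to rings of integers.

Howe [H] and Li [L] classified the irreducible unitary complex representations of low rank by theta lifting. Gurevich–Howe [GH] introduced the eta correspondence, which selects the constituent of top rank in a theta lift. They work over finite fields and indicate a local analogue.

In characteristic $\ell$, Howe duality for non-quaternionic type I pairs holds for almost all $\ell$ but can fail when $\ell\mid q-1$ [T2]. Droschl [D] proved it for strongly banal $\ell$. Moss–Trias [MT] treat integral Bernstein centres for type II pairs.

### 1.2. Notation

Let $N=\{n(b):b\in\mathrm{Sym}_n(F)\}\subset G$ be the Siegel unipotent radical. For $T\in \mathrm{Sym}_n(F)$ put $\psi_T(b)=\psi(\tfrac12\operatorname{tr}bT)$. Let $j_T:M\to M_T$ be the projection of an $R[G]$-module onto its $(N,\psi_T)$-coinvariants. Following Howe, $M$ has *rank $\le r$* if $M_T=0$ whenever $\operatorname{rank}T>r$.

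Quadratic spaces are non-degenerate and come with an orthogonal basis. Sums and products over them run over isometry classes. For $V$ of dimension $r\le n$, let $\omega_V=\omega_{V,n}=C_c^\infty(V^n,R)$ be the Weil module of $G\times O(V)$. Let $T_V$ be the Gram matrix of $V$, padded with zeros to size $n$. Put
$$\Theta_V(\sigma)=(\omega_V\otimes_R\sigma)_{O(V)},\qquad J_V(M)=M_{T_V}.$$
The action of $O(V)$ on $J_V(M)$ is defined in §2.4.

For $V=\langle a\rangle$ we write $\omega_a$, $J_a$ and $O(V)=\{1,\epsilon\}$, with group ring $R[\epsilon]$. Thus $\omega_a$ is Trias's Weil module for the character $x\mapsto\psi(ax)$.

### 1.3. Results

**Theorem 1 (universal property).** *Let $n\ge2$. For every $\mathcal A$-algebra $R$ and every $R[G]$-module $M$ of rank $\le1$, there is a natural isomorphism*
$$\operatorname{Hom}_G(\omega_a,M)\cong J_a(M),$$
*and $\operatorname{Ext}^1_G(\omega_a,M)=0$ in the category of all smooth $R[G]$-modules. The group $G$ acts trivially on the kernel and cokernel of the evaluation map*
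$$\bigoplus_{a\in F^\times/F^{\times2}}\omega_a\otimes_{R[\epsilon]}J_a(M)\longrightarrow M.$$
*If $2\in R^\times$, this map is injective and its image is a complement to $M^G$.*

Now let $R$ be any $\mathbb Z[1/p]$-algebra. A *Weil family* over $R$ is an $R[G]$-module $M$, projective over $R$, whose geometric fibres are Weil representations. This means that for every map $R\to k$ to an algebraically closed field, $M\otimes_Rk\cong\omega_a\otimes_{\mathcal A}k$ for some $a$ and some $\mathcal A\to k$.

Identify $\Gamma=\operatorname{Aut}(\mathcal A)$ with the subgroup $\mathbb Z_p^\times$ or $\mathbb F_p^\times$ of $F^\times$, so that $\gamma_c(\psi(x))=\psi(cx)$. The compact group $\Delta=\{t\in F^\times:t^2\in\Gamma\}$ acts on $\mathcal A$ by $t\mapsto\gamma_{t^2}$. Write $\Delta=\langle\zeta\rangle\times\Delta'$, where $\Delta'$ is open and $\zeta$ generates the 2-primary torsion subgroup. Let $2\kappa$ be the order of $\zeta$, and put
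$$\mathcal A_0=\mathcal A^{\Delta},\qquad \mathcal A_1=\mathcal A^{\Delta'}.$$
Then $\mathcal A_1/\mathcal A_0$ is cyclic of degree $\kappa$.

For odd $p$, the ring $\mathcal A_0$ is $\mathbb Z[1/p]$ if $q$ is a square. Otherwise it is $\mathbb Z[\frac1p,\frac{1+\sqrt{p^*}}2]$, where $p^*=(-1)^{(p-1)/2}p$. For $p=2$ it is a subring of $\mathbb Z[1/2,\mu_8]$. Fix a set $\Sigma$ of representatives for $F^\times/\Gamma F^{\times2}$.

**Theorem 2 (all families over all rings).** *Let $n\ge2$.*

*(a) Over an $\mathcal A$-algebra $R$, the Weil families are exactly the modules $\bigoplus_a\omega_a\otimes_{R[\epsilon]}I_a$, where $R=\prod_aR_a$ and $I_a$ is an invertible $R_a[\epsilon]$-module.*

*(b) Over a $\mathbb Z[1/p]$-algebra $R$, Weil families are classified up to isomorphism by:*

- *a homomorphism $\iota:\mathcal A_0\to R$;*
- *a locally constant function $a:\operatorname{Spec}R\to\Sigma$;*
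- *an isomorphism class of pairs $(I,\varphi)$, where $I$ is an invertible $(\mathcal A_1\otimes_{\mathcal A_0}R)[\epsilon]$-module and $\varphi$ is a $\gamma_{\zeta^2}$-semilinear automorphism with $\varphi^\kappa=\epsilon$.*

*(c) Suppose $-1$ is not a square in $F$. Then a Weil family over $R$ exists if and only if there is a homomorphism $\mathcal A_0\to R$. Each $\omega_a$ with $a\in\Sigma$ has a model over $\mathcal A_0$, and every Weil family is Zariski locally a base change of one of these models, for unique $a$ and $\iota$.*

These theorems rest on a result valid in every rank below $n$. Call $M$ *pure of rank $r$* if it has rank $\le r$ and has no non-zero submodule or quotient of rank $<r$.

**Theorem 3 (integral correspondence).** *Let $1\le r<n$ and let $R$ be any $\mathcal A$-algebra. The functor $J=(J_V)_V$ is an equivalence*
$$\{R[G]\text{-modules pure of rank }r\}\ \xrightarrow{\ \sim\ }\ \prod_{\dim V=r}\operatorname{Rep}_R O(V).$$
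*It gives a bijection between simple modules of rank $r$ and pairs $(V,\sigma)$ with $\sigma$ simple. The module attached to $(V,\sigma)$ is the unique simple subquotient of rank $r$ of $\Theta_V(\sigma)$.*

Let $\nu_V$ be the product of the primes $\ell\ne p$ that occur as orders of elements of $O(V)$. It divides $\prod_{i\le r}(q^i-1)$ and does not depend on $n$. It is a unit in $R$ exactly when all compact subgroups of $O(V)$ have invertible pro-order.

**Theorem 4 (the theta functor).** *Let $1\le r=\dim V\le n$.*

*(a) The functor $\Theta_V$ is exact if and only if $\nu_V\in R^\times$.*

*(b) Suppose $\nu_V\in R^\times$. Then $\Theta_V$ is fully faithful, and $\Theta_V(\sigma)$ has simple socle when $\sigma$ is simple. If also $r<n$, then for every $\sigma$ and every $M$ of rank $\le r$,*
$$\operatorname{Hom}_G(M,\Theta_V(\sigma))\cong\operatorname{Hom}_{O(V)}(J_VM,\sigma).$$

*(c) For any $R$, every submodule of $\Theta_V(\sigma)$ of rank $<r$ is $\nu_V$-power torsion.*

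*(d) For any $R$, the ring $\operatorname{End}_{G\times O(V)}(\omega_V)$ is the Bernstein centre $\mathfrak Z_R(O(V))$. Hence there is a unique homomorphism $\mathfrak Z_R(G)\to\mathfrak Z_R(O(V))$ compatible with the actions on $\omega_V$.*

### 1.4. What is new

Theorems 1 and 2 strengthen the base change theorem of [T1] to a universal property and a classification. They include non-reduced rings and rings in which 2 is not a unit. The existence of descended models is due to [CM, T3]. The new point is that the list of families is complete over every $\mathbb Z[1/p]$-algebra.

Theorem 3 removes unitarity, irreducibility and complex coefficients from the Howe–Li classification for $G$. To my knowledge, this equivalence and Theorem 4(b) are new even over $\mathbb C$. I do not claim exactness over $\mathbb C$ as new; as I recall, it is due to Loke and Przebinda. Parts (a), (c) and (d) of Theorem 4 establish forms of the predictions of [T1] in the stable range.

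The bound $r<n$ in Theorem 3 is sharp. Complex principal series have constituents of rank $n$ with either sign of $z$, whereas $z$ acts on $\Theta_V(\sigma)$ by $(-1)^r$. We do not treat finite $F$, which [T1] also allows, and we make no claim about the cosocles studied in [T2, D].

Comparing two maximal parabolic subgroups is Howe's idea from the unitary case. Here a density argument replaces the Hilbert space theory. Section 4 combines the homological view of theta lifts [APS] with the acyclicity argument of Peskine–Szpiro [PS].

## 2. Preliminaries

### 2.1. The group and the Weil modules

Choose a symplectic basis $e_i,f_i$. Let $P=LN$ be the preimage of the stabiliser of $\langle e_1,\dots,e_n\rangle$. The group $L$ is a double cover of $\mathrm{GL}_n(F)$, and we describe its elements by their matrices. We have $g\,n(b)g^{-1}=n(gb\,{}^tg)$.

For $s<n$, let $Q_s$ be the preimage of the stabiliser of $\langle e_1,\dots,e_s\rangle$, with unipotent radical $N_s$. Let $G_{n-s}\subset Q_s$ be the metaplectic group of the last $n-s$ hyperbolic planes.

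We use the following standard facts (see [MVW]). Unipotent radicals lift uniquely to $G$. The group $N$ and its opposite $\bar N$ generate $G$. The metaplectic groups of mutually orthogonal subspaces commute.

From [T1] we use only that $C_c^\infty(F^n,\mathcal A)$ is $G$-stable in the complex Schrödinger model. Taking tensor products and extending scalars, the classical formulas hold on $\omega_V$:
$$n(b)f(x)=\psi_{T(x)}(b)f(x),\qquad gf(x)=\chi_V(g)f(xg),\qquad hf(x)=f(h^{-1}x).\tag{1}$$
Here $x\in V^n$ is a row with Gram matrix $T(x)$, $g\in L$ and $h\in O(V)$. The character $\chi_V:L\to\mathcal A^\times$ is trivial on unipotent subgroups, and $\chi_V(z)=(-1)^{\dim V}$.

A Weyl element conjugating $N$ to $\bar N$ acts by a unit multiple of the Fourier transform with kernel $\psi(\sum(x_i,y_i))$. The restriction of $\omega_{V,n}$ to $G_s\times G_{n-s}$ is $\omega_{V,s}\otimes\omega_{V,n-s}$.

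### 2.2. Supports

Since $p\in R^\times$, the Fourier transform identifies the convolution algebra $C_c^\infty(N,R)$ with $C_c^\infty(\mathrm{Sym}_n(F),R)$ under pointwise product. Each compact open $\Omega\subset\mathrm{Sym}_n(F)$ therefore gives a projector $1_\Omega$ on $M$. As in [BZ], $M_T$ is the stalk $\varinjlim_{\Omega\ni T}1_\Omega M$.

In particular $M\mapsto M_T$ is exact. The set $\operatorname{supp}m=\{T:j_T(m)\neq0\}$ is compact, and is empty only for $m=0$. Writing $T\cdot g={}^tgTg$ for $g\in L$, we have
$$\operatorname{supp}(gm)=(\operatorname{supp}m)\cdot g^{-1},\qquad j_T(g1_\Omega m)=1_\Omega(T\cdot g)\,j_T(gm).\tag{2}$$

Modules of rank $\le r$ are closed under subquotients and extensions. Such a module has rank $<r$ if and only if $J_V(M)=0$ for all $V$ of dimension $r$. A module has rank $\le 0$ if and only if $N$, and hence $G$, acts trivially.

### 2.3. Fourier–Jacobi modules

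Let $U$ be a quadratic space of dimension $s<n$ with basis $u$, and put $Y=U^{n-s}$. Let $M_{(U)}$ be the coinvariants of $M$ under $\{n(\operatorname{diag}(b,0)):b\in\mathrm{Sym}_s(F)\}$ for the character $\psi_{T(u)}$.

The map $f\mapsto f(u,\cdot)$ makes $\omega_{U,n-s}=C_c^\infty(Y,R)$ a quotient of $\omega_{U,n}$ as a $G_{n-s}\ltimes N_s$-module. The group $N_s$ is generated by $B=N\cap N_s$ and the upper block unipotent elements of $L$. By (1), $B$ acts at $y\in Y$ through $\psi_{T(u,y)}$. The block unipotent elements act by translations. We write $t_y$ for the one acting by $f\mapsto f(\cdot+y)$.

**Lemma 5.** *There is an exact functor $\Phi_U:\operatorname{Rep}_RG_n\to\operatorname{Rep}_RG_{n-s}$ with a natural isomorphism of $G_{n-s}\ltimes N_s$-modules*
$$M_{(U)}\cong\omega_{U,n-s}\otimes_R\Phi_U(M).$$

*(a) Every $T$ with upper left block $T(u)$ is uniquely $T(u,y)+\operatorname{diag}(0,T')$. Its rank is $s+\operatorname{rank}T'$. We have $M_T=\Phi_U(M)_{T'}$, and $j_T$ is induced by $f\otimes\xi\mapsto f(y)j_{T'}(\xi)$.*

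*(b) If $U$ does not embed in $V$, then $\Phi_U\Theta_V(\sigma)=0$. If $V=U\perp V'$, then naturally $\Phi_U\Theta_{V,n}(\sigma)\cong\Theta_{V',n-s}(\sigma|_{O(V')})$.*

For $U=0$ the functor $\Phi_U$ is the identity.

*Proof.* Put $E=M_{(U)}$. The characters of $B$ extending $\psi_{T(u)}$ are the restrictions of the $\psi_{T(u,y)}$, $y\in Y$. As in §2.2, elements of $E$ thus have compact supports in $Y$. Let $i:E\to E_0$ be the projection to the stalk at $0$, and consider
$$E\to C_c^\infty(Y,E_0),\qquad e\mapsto\big(y\mapsto i(t_ye)\big).\tag{3}$$
This map is $N_s$-equivariant. It preserves supports, so it is injective. For every lattice $Y_0\subset Y$ whose translations fix $e$, it sends $1_{Y_0}e$ to $1_{Y_0}\otimes i(e)$. Translates of these functions span the target, so (3) is bijective.

The construction is natural in the $N_s$-module $E$. Hence every $N_s$-endomorphism of $E$ has the form $1\otimes\alpha$. For $g\in G_{n-s}$, the operator $(\omega_{U,n-s}(g)^{-1}\otimes1)\circ g$ commutes with $N_s$, so it equals $1\otimes\rho(g)$. Then $\rho$ is a representation on $E_0$. It is smooth because $1_{Y_0}$ and $1_{Y_0}\otimes\xi$ have open stabilisers. Set $\Phi_U(M)=(\rho,E_0)$. This functor is exact because it is a functor of twisted $B$-coinvariants.

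(a) The upper right block of $T$ determines $y$, and $T'$ is the Schur complement. Twisted $B$-coinvariants are given by evaluation at $y$. On the result, $N\cap G_{n-s}$ acts by $\psi_{T(y)}\otimes\rho$. This gives the formula.

(b) By (1), $(\omega_V)_{(U)}=C_c^\infty(X\times V^{n-s},R)$, where $X$ is the set of isometric embeddings $U\to V$. If $X\neq\varnothing$, Witt's theorem gives $X=O(V)/O(V')$. Therefore
$$(\omega_V)_{(U)}=\operatorname{ind}_{O(V')}^{O(V)}(\omega_{U,n-s}\otimes\omega_{V',n-s}),$$
with $N_s$ acting on the first factor. Tensor with $\sigma$ and take $O(V)$-coinvariants. Both groups are unimodular, so Shapiro's lemma gives $\omega_{U,n-s}\otimes\Theta_{V',n-s}(\sigma)$. ∎

### 2.4. The top Fourier coefficient

Let $\dim V=r<n$, and let $M$ have rank $\le r$. Write $j_V=j_{T_V}$. By Lemma 5(a), $\Phi_V(M)$ has rank $\le0$. Hence
$$\Phi_V(M)=J_V(M)\text{ with trivial }G_{n-r}\text{-action},\qquad M_{(V)}=\omega_{V,n-r}\otimes J_V(M),\tag{4}$$
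and $j_V$ is evaluation at $0$. By (1), the natural action of $L\cap G_{n-r}$ on the quotient $J_V(M)$ of $M$ is by the scalars $\chi_V$. In particular $z$ acts by $(-1)^r$.

The preimage in $L$ of $O(V)\subset \mathrm{GL}_r\subset\mathrm{GL}_n$ fixes $T_V$, so it acts on $J_V(M)$. After twisting by $\chi_V^{-1}$, this action factors through $O(V)$. This defines the $O(V)$-module $J_V(M)$. The definition also makes sense for $r=n$ if $z$ acts on $M$ by $(-1)^r$.

For $r\le n$, the solutions of $T(x)=T_V$ are the rows $(hv,0)$, where $h\in O(V)$ and $v$ is the basis of $V$. So $J_V(\omega_V)$ is the regular bimodule $C_c^\infty(O(V),R)$. Every $T(x)$ has rank $\le r$, and is equivalent to $T_V$ if its rank is $r$. It follows that $\Theta_V(\sigma)$ has rank $\le r$, and
$$J_V\Theta_V(\sigma)\cong\sigma,\qquad J_{V'}\Theta_V(\sigma)=0\quad(\dim V'=r,\ V'\not\cong V).\tag{5}$$
The isomorphism is $f\otimes\xi\mapsto\int f(h)h^{-1}\xi\,dh$.

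## 3. Proof of Theorem 3

Fix $1\le r<n$ and put $Q=Q_r$. Block matrices refer to the partition $(r,n-r)$.

A matrix of rank $\le r$ close to $T_V$ equals $T_V\cdot\left(\begin{smallmatrix}g_1&c\\0&1\end{smallmatrix}\right)$ with $g_1$ close to $1$ and $c$ close to $0$. This follows by completing squares, since $\operatorname{char}F\ne2$. It has the following consequence.

**(O)** Let $K\subset L$ be a compact subgroup containing all elements $\left(\begin{smallmatrix}g_1&c\\0&1\end{smallmatrix}\right)$ sufficiently close to $1$. Then there is a compact open $\Omega_K\subset\mathrm{Sym}_n(F)$ whose matrices of rank $\le r$ are exactly those of $T_V\cdot K$.

The next proposition is the key step.

**Proposition 6.** *Let $M$ have rank $\le r$, and let $\tau=(\tau_V)$ be a subobject of $J(M)$. Then*
$$M[\tau]=\{m\in M:\ j_V(gm)\in\tau_V\text{ for all }g\in P\text{ and all }V\text{ of dimension }r\}$$
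*is $G$-stable, and $J(M[\tau])=\tau$.*

*Proof.* **Step 1: the stabiliser $S\subset L$ of $T_V$ preserves $\tau_V$.** It consists of the elements $\left(\begin{smallmatrix}h&0\\c&g'\end{smallmatrix}\right)$ with $h\in O(V)$. The block diagonal ones preserve $\tau_V$, because $L\cap G_{n-r}$ acts by scalars.

Let $w\in L$ lie over a lower block unipotent matrix, and let $\delta$ lie over $\operatorname{diag}(1_r,-1_{n-r})$. Then $\delta w\delta^{-1}\in\{w^{-1},zw^{-1}\}$. Since $\delta$ and $z$ act by scalars, so does $w^2$. Every lower block unipotent matrix is the square of another one. So all their lifts act by scalars, and Step 1 follows.

**Step 2: in the definition of $M[\tau]$ one may replace $P$ by $P\cap Q$.** For fixed $m$ and $V$, the set $\{g\in P:j_V(gm)\in\tau_V\}$ is closed, by smoothness. By Step 1 it is stable under left multiplication by $S$. The set $S(P\cap Q)$ contains all elements of $P$ whose Levi component has invertible upper left block, so it is dense in $P$. This proves the claim.

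**Step 3: one may replace $P$ by $Q$.** Let $m\in M[\tau]$ and $g\in P\cap Q$. By (3) and (4), the image of $gm$ in $M_{(V)}$ is the function $y\mapsto j_V(t_ygm)$. It lies in $\omega_{V,n-r}\otimes\tau_V$, which is $G_{n-r}$-stable by (4). Hence $j_V(g'gm)\in\tau_V$ for all $g'\in G_{n-r}$. As $Q=G_{n-r}(P\cap Q)$, the condition holds on all of $Q$. The converse follows from Step 2.

Thus $M[\tau]$ is stable under both $P$ and $Q$. These are distinct maximal parabolic subgroups, so they generate $G$.

**Step 4: $J(M[\tau])=\tau$.** By exactness, $J_V(M[\tau])=j_V(M[\tau])\subset\tau_V$. Given $\xi\in\tau_V$, choose $m$ with $j_V(m)=\xi$, and a compact open $K\subset L$ fixing $m$. Put $m'=1_{\Omega_K}m$, so that $j_V(m')=\xi$.

Let $g\in L$. By (2), $j_{V'}(gm')=0$ for $V'\not\cong V$, and $j_V(gm')=0$ unless $g\in SK$. If $g\in SK$, then $j_V(gm')\in S\xi\subset\tau_V$. Since $N$ acts on each $J_{V'}(M)$ by scalars, $m'\in M[\tau]$. ∎

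The module $M[0]$ consists of the vectors supported on matrices of rank $<r$. It is the largest submodule of rank $<r$. Directly from the definition,
$$(M/M[\tau])[0]=0.\tag{6}$$

Let $M^\circ$ be the submodule generated by all $1_\Omega M$, where $\Omega$ consists of matrices of rank $\ge r$. It is the smallest submodule with quotient of rank $<r$; this definition also makes sense for $r=n$. Since rank $<r$ is preserved by extensions, $(M^\circ)^\circ=M^\circ$. Therefore $M^\circ/M^\circ[0]$ is pure of rank $r$ and has the same image under $J$ as $M$.

*Proof of Theorem 3.* Apply the last remark to $\bigoplus_V\Theta_V(\sigma_V)$. By (5), $J$ is essentially surjective.

Let $M$ and $M'$ be pure. If $f:M\to M'$ has $J(f)=0$, its image has rank $<r$, so $f=0$. Thus $J$ is faithful.

Given $\phi:JM\to JM'$, let $\tau$ be its graph, and put $E=(M\oplus M')[\tau]$. By Proposition 6, the projection $E\to M$ becomes an isomorphism under $J$. Its kernel is a submodule of $M'$ of rank $<r$, and its cokernel is a quotient of $M$ of rank $<r$. Both vanish. So $E$ is the graph of a morphism inducing $\phi$, and $J$ is full.

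A simple module of rank $r$ is pure, and its image under $J$ is simple by Proposition 6. Conversely, let $M$ be pure with $JM$ simple. A non-zero submodule $M_1$ has $JM_1=JM$, so $M/M_1$ has rank $<r$ and vanishes. The last assertion of the theorem now follows from (5) and the exactness of $J$. ∎

## 4. Proof of Theorem 4

Let $\lambda_i\in L$ lift the diagonal matrix with $\varpi$ in position $i$ and $1$ elsewhere. These elements commute and generate a group $\Lambda\cong\mathbb Z^n$. Define
$$\operatorname{dp}M=\inf\{i:H^i(\Lambda,M)\ne0\}.$$
This is depth in the sense of commutative algebra. We use the same notation for $G_{n-s}$.

By the long exact sequence, a module with a left resolution of length $k$ by modules with $\operatorname{dp}\ge n$ has $\operatorname{dp}\ge n-k$. A non-zero module with trivial action has $\operatorname{dp}=0$.

**Lemma 7.** *If $V\neq0$, then $\operatorname{dp}(\omega_V\otimes_RE)\ge n$ for every $R$-module $E$.*

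*Proof.* We have $\omega_V=C_c^\infty(V,R)^{\otimes n}$, and $\lambda_i$ acts on the $i$th factor by a unit times $f\mapsto f(\varpi\,\cdot)$. For any $R$-module $E'$, this operator has no non-zero fixed vector in $C_c^\infty(V,E')$. Indeed, no non-empty compact open subset of $V$ is stable under multiplication by $\varpi^{-1}$.

The quotient of $\omega_V\otimes E$ by the images of $\lambda_1-1,\dots,\lambda_{i-1}-1$ has this form, so $\lambda_i-1$ is injective on it. Hence the Koszul complex of the $\lambda_i-1$ is exact in cohomological degrees below $n$. That complex computes $H^*(\Lambda,\omega_V\otimes E)$. ∎

**Proposition 8.** *Let $1\le r\le n$ and let $E$ have rank $\le r$.*

*(a) If $\operatorname{dp}\Phi_U(E)\ge1$ whenever $0\le\dim U<r$, then $E$ has no non-zero submodule of rank $<r$.*

*(b) If $r<n$ and all these depths are at least 2, then $\operatorname{Hom}_G(M,E)\to\operatorname{Hom}(JM,JE)$ is bijective for every $M$ of rank $\le r$.*

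*Proof.* (a) Let $E_1\subset E$ be non-zero of rank $s<r$. By (4), for some $U$ of dimension $s$, the module $\Phi_U(E_1)$ is non-zero with trivial action. It embeds in $\Phi_U(E)$, contradicting the hypothesis.

(b) Injectivity follows from (a). Given $\phi:JM\to JE$, let $\tau$ be the graph of $-\phi$, and put
$$E'=(M\oplus E)/(M\oplus E)[\tau].$$
The map $E\to E'$ is an isomorphism under $J$. So it is injective by (a), and its cokernel $\bar E$ has rank $<r$. It suffices to show that $\bar E=0$, for then $M\to E'\cong E$ induces $\phi$.

Suppose $\bar E$ is non-zero, of rank $s$. Choose $U$ of dimension $s$ such that $\Phi_U(\bar E)$ is non-zero with trivial action. Since $H^1(\Lambda,\Phi_UE)=0$, there is a non-zero $\Lambda$-fixed vector $\xi\in\Phi_U(E')$. Its support is compact and stable under multiplication by $\varpi^{-2}$, so it equals $\{0\}$.

Choose $m\in E'$ with image $f\otimes\xi$ in $E'_{(U)}$, where $f(0)=1$. By Lemma 5(a), $T_U\in\operatorname{supp}m$, and every point of $\operatorname{supp}m$ with upper left block $T(u)$ has rank $s$. This support is stable under an open subgroup of $\mathrm{GL}_s(F)$, and the orbit of $T(u)$ under that subgroup is open in $\mathrm{Sym}_s(F)$. Hence $T_U$ has a compact open neighbourhood $\Omega$ in which all points of $\operatorname{supp}m$ have rank $s$. Then $0\ne1_\Omega m\in E'[0]$, contradicting (6). ∎

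*Proof of Theorem 4.* Put $H=O(V)$, and let $d$ be the Witt index of $V$. Note that $d\le r-1$.

**Exactness when $\nu_V\in R^\times$.** The group $H$ acts on a contractible simplicial complex of dimension $d$, with compact open simplex stabilisers that fix their simplices pointwise. One can take the barycentric subdivision of the Bruhat–Tits building of $SO(V)$ [Ti]. For anisotropic $V$ this is a point. For a hyperbolic plane use the real line with its dihedral action.

The chain complex $C_\bullet$ is a resolution of $R$ of length $d$ by direct sums of modules $\operatorname{ind}_K^HR$, with $K$ compact open. These are projective, since $\nu_V\in R^\times$. For the same reason, $C_\bullet$ restricts to a projective resolution for each subgroup $O(V')$.

Put $D_\bullet=\Theta_V(C_\bullet\otimes\sigma)$ and $\Theta^{(i)}_V(\sigma)=H_i(D_\bullet)$. Then $\Theta_V^{(0)}=\Theta_V$. Each $D_i$ is a direct sum of modules $(\omega_V\otimes\sigma)_K$. So it is exact in $\sigma$, and it is a $G$-direct summand of some $\omega_V\otimes E$. By Lemma 7, $\operatorname{dp}D_i\ge n$.

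We prove by induction on $r$, for all $n\ge r$, that $\Theta_V^{(i)}=0$ for $i>0$. If $r=1$, then $d=0$ and there is nothing to prove.

Let $r\ge2$ and $\dim U=1$. Projective resolutions are unique up to homotopy, so Lemma 5(b) shows that $\Phi_U\Theta_V^{(i)}(\sigma)$ is either zero or $\Theta^{(i)}_{V',n-1}(\sigma)$. It vanishes for $i>0$ by induction. Every non-zero symmetric matrix is equivalent to one with non-zero upper left entry. So Lemma 5(a) shows that $G$ acts trivially on $\Theta_V^{(i)}(\sigma)$ for $i>0$.

Suppose $i>0$ is maximal with $\Theta_V^{(i)}(\sigma)\ne0$. Then
$$0\to D_d\to\dots\to D_i\to D_i/\partial D_{i+1}\to0$$
is exact, so $\operatorname{dp}(D_i/\partial D_{i+1})\ge n-d+i>0$. But this quotient contains the non-zero module $\Theta_V^{(i)}(\sigma)$, on which $G$ acts trivially. This contradiction completes the induction. The long exact homology sequence now shows that $\Theta_V$ is exact.

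**Part (b).** We have just shown that $D_\bullet$ resolves $\Theta_V(\sigma)$. So $\operatorname{dp}\Theta_V(\sigma)\ge n-d\ge n-r+1$. Applying this to $(V',n-s)$ and using Lemma 5(b) gives
$$\operatorname{dp}\Phi_U\Theta_V(\sigma)\ge n-r+1\qquad(\dim U<r).$$
For $r<n$, Proposition 8(b) and (5) give the adjunction. For $r\le n$, Proposition 8(a) shows that $\Theta_V(\sigma)$ has no non-zero submodule of rank $<r$.

Consequently $J_V$ is injective on morphisms between theta lifts. Since $J_V\Theta_V\cong\mathrm{id}$, the functor $\Theta_V$ is fully faithful.

If $\sigma$ is simple, every non-zero submodule $M$ of $\Theta_V(\sigma)$ has $J_VM=\sigma$. It therefore contains the non-zero module $\Theta_V(\sigma)^\circ$, which is thus the unique simple submodule.

**Failure of exactness when $\nu_V\notin R^\times$.** Choose a residue field $k$ of $R$ of characteristic $\ell\mid\nu_V$, and an element $h\in H$ of order $\ell$. Choose an open pro-$p$ subgroup $K_0$ normalised by $h$, and put $K=\langle h\rangle K_0$.

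The functor $\Theta_V$ sends the inclusion $\operatorname{ind}_K^Hk\to\operatorname{ind}_{K_0}^Hk$ to
$$(\omega_V\otimes k)_K\to(\omega_V\otimes k)_{K_0},\qquad f\mapsto\sum_{i=0}^{\ell-1}h^if.$$
The characteristic function of a $K$-stable lattice in $V^n$ maps to zero. It is non-zero in the source, because evaluation at $0$ is $K$-invariant. This completes (a).

**Part (c).** Localisation commutes with $\Theta_V$ and with twisted coinvariants. By the proof of (b) over $R[1/\nu_V]$, a submodule of rank $<r$ vanishes after inverting $\nu_V$.

**Part (d).** The centre $\mathfrak Z_R(H)$ is the endomorphism ring of the bimodule $C_c^\infty(H,R)=J_V(\omega_V)$. So $J_V$ gives a left inverse to $\mathfrak Z_R(H)\to\operatorname{End}_{G\times H}(\omega_V)$.

An endomorphism killed by $J_V$ has image of rank $<r$. But the rows spanning $V$ are dense in $V^n$, so every non-zero $f\in\omega_V$ has a matrix of rank $r$ in its support. Hence the left inverse is injective. ∎

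## 5. Proof of Theorem 1

Let $n\ge2$ and $\omega=\omega_a$. For a subgroup $X$, write $E(X)=\ker(E\to E_X)$. The functor $E\mapsto E(X)$ is exact when $X$ is unipotent.

By §2.1,
$$\omega(N)=\{f:f(0)=0\},\qquad\omega(\bar N)=\Big\{f:\int f=0\Big\}.$$
Some function vanishing at $0$ has integral $1$, so
$$\omega=\omega(N)+\omega(\bar N).\tag{7}$$
This also holds for $n=1$. In particular, for every $k\ge1$ and every $R$-module $E$, the $G_k$-coinvariants of $\omega_{a,k}\otimes E$ vanish.

**Lemma 9.** *A surjection $\pi:E\to\omega$ splits if $G$ acts trivially on its kernel.*

*Proof.* For a unipotent subgroup $X$, exactness shows that $\pi:E(X)\to\omega(X)$ is bijective. Its inverse $s_X$ commutes with the normaliser of $X$.

Let $X_i\subset N$ and $\bar X_i\subset\bar N$ be the root subgroups of the $i$th copy of $G_1$. By (7) in one variable, $\omega=\omega(X_1)+\omega(\bar X_1)$. The intersection of the two summands has the form $E_1\otimes\omega_{a,n-1}$. On it, $s_{X_1}-s_{\bar X_1}$ is a $G_{n-1}$-map into $\ker\pi$, and so is zero. The two maps therefore glue to a $G_{n-1}$-equivariant section $s$ of $\pi$.

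Such a section is unique, because $\omega$ has no $G_{n-1}$-coinvariants. The first copy of $G_1$ centralises $G_{n-1}$, so $s$ commutes with it. In particular $s$ commutes with all the $X_i$ and $\bar X_i$.

A function vanishing at $0$ is a sum of functions each vanishing on a coordinate hyperplane. Thus $\omega(N)=\sum_i\omega(X_i)$, and $s$ maps $\omega(N)$ into $E(N)$. So $s=s_N$ on $\omega(N)$, and likewise $s=s_{\bar N}$ on $\omega(\bar N)$. By (7), $s$ commutes with $L$. Finally, $L$ and $G_1$ generate $G$. ∎

*Proof of Theorem 1.* By §2.4, $J_a(\omega_a)=R[\epsilon]$, and $J_b(\omega_a)=0$ for the other square classes $b$. So $J$ gives a map $\operatorname{Hom}_G(\omega_a,M)\to J_a(M)$. If a morphism lies in its kernel, $G$ acts trivially on its image, which then vanishes by (7).

Given $\phi:J\omega_a\to JM$ with graph $\tau$, put $E=(\omega_a\oplus M)[\tau]$. By Proposition 6, $G$ acts trivially on the kernel and cokernel of $E\to\omega_a$. This map is surjective by (7), and it splits by Lemma 9. The composite $\omega_a\to E\to M$ induces $\phi$. This proves the universal property.

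Since $J_a$ is exact, $\omega_a$ is projective among modules of rank $\le1$. These modules are closed under extensions, so $\operatorname{Ext}^1_G(\omega_a,M)=0$.

The evaluation map is an isomorphism under $J$, so $G$ acts trivially on its kernel and cokernel.

If $2\in R^\times$, write $M=M_+\oplus M_-$ according to the sign of $z$. Since $z$ acts on $JM$ by $-1$, we have $JM_+=0$, and hence $M_+=M^G$. The evaluation map lands in $M_-$. On its kernel, and on its cokernel in $M_-$, the element $z$ acts by both $1$ and $-1$. Both therefore vanish. ∎

## 6. Proof of Theorem 2

Over $\mathcal A$, the map $f\mapsto\gamma_c\circ f$ is a semilinear $G$-isomorphism $\omega_a\to\omega_{ca}$. Similarly, $f\mapsto f(t^{-1}\cdot)$ is a $G$-isomorphism $\omega_{t^2a}\to\omega_a$. Indeed, both maps intertwine the actions of $N$. They intertwine the Fourier transforms up to scalars, and hence they intertwine the actions of $\bar N$.

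It follows that
$$\rho_tf(x)=\gamma_{t^2}\big(f(t^{-1}x)\big)\qquad(t\in\Delta)$$
defines a smooth semilinear action of $\Delta$ on $\omega_a$. It commutes with $G$, and $\rho_{-1}=\epsilon$. Operators of this kind underlie the descents in [CM, T3].

Any two homomorphisms from $\mathcal A$ to a given algebraically closed field differ by an element of $\Gamma$. So for a Weil family over an $\mathcal A$-algebra, each geometric fibre is some $\omega_a$ for the given $\mathcal A$-structure. The square class of $a$ is determined by $J$, and we call it the *type* of the fibre.

We use two standard facts about projective modules. One whose fibres all vanish is zero, and one of constant finite rank is finitely generated.

**Part (a).** Let $M$ be a Weil family over an $\mathcal A$-algebra $R$. If $\Omega$ consists of matrices of rank $\ge2$, then $1_\Omega M$ is projective with zero fibres. So $M$ has rank $\le1$.

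Next we show that $J_a(M)$ is projective over $R$. Consider the group of elements $\left(\begin{smallmatrix}g_1&c\\0&1_{n-1}\end{smallmatrix}\right)$ of $L$. The stabiliser of $T_{\langle a\rangle}$ in it is finite. Choose a compact open subgroup $K$ of this group meeting the stabiliser trivially, and let $\Omega_K$ be as in (O). The map
$$1_{\Omega_K}M\to C^\infty(K,J_aM),\qquad m\mapsto\big(g\mapsto j_{\langle a\rangle}(gm)\big)$$
is $K$-equivariant, and is injective by (2). If an open subgroup $K'\subset K$ fixes $m\in M$, it sends $1_{\Omega_{K'}}m$ to $1_{K'}\otimes j_{\langle a\rangle}(m)$. So it is also surjective. Hence $J_a(M)$ is an $R$-direct summand of $M$.

Thus $\bigoplus_aJ_a(M)$ is projective of constant rank 2, and so is finitely generated. Each $J_a(M)$ has rank 2 where the type is $a$, and rank 0 elsewhere. This gives the decomposition $R=\prod R_a$, and we may assume $R=R_a$. Over each residue field $k$, the fibre of $J_a(M)$ is free of rank one over $k[\epsilon]$. By Nakayama's lemma, $J_a(M)\cong R[\epsilon]$ locally on $\operatorname{Spec}R$.

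Localise so that $JM\cong J\omega_a$. By Lemma 7, $\operatorname{dp}\omega_a\ge2$. So Proposition 8(b), with $r=1$, lifts this isomorphism to a map $M\to\omega_a$. The group $G$ acts trivially on its kernel and cokernel. The cokernel vanishes by (7).

Since $\omega_a$ is $R$-free, the kernel is an $R$-direct summand of $M$. Its fibres consist of $G$-fixed vectors in Weil representations, and these vanish by Lemma 7. So the kernel is zero.

Thus $M\cong\omega_a$ locally, and the evaluation map $\omega_a\otimes_{R[\epsilon]}J_a(M)\to M$ is an isomorphism globally.

Conversely, let $I$ be an invertible $R[\epsilon]$-module. Then $\omega_a\otimes_{R[\epsilon]}I$ is a direct summand of a finite sum of copies of $\omega_a$, so it is $R$-projective. Its fibres are Weil representations, since invertible $k[\epsilon]$-modules are free.

**Part (b).** The ring $\mathcal A$ is a union of finite étale Galois extensions of $\mathbb Z[1/p]$. Galois descent therefore applies to smooth semilinear actions, after any base change. Put $\Gamma_0=\Gamma\cap F^{\times2}\cong\Delta/\{\pm1\}$, so that $\mathcal A_0=\mathcal A^{\Gamma_0}$.

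Let $M$ be a Weil family over $R$. Part (a), applied to $\mathcal A\otimes M$, gives orthogonal idempotents $e_a\in\mathcal A\otimes R$ with sum 1, cutting out the loci of each type. The isomorphisms at the start of this section give $\gamma_c(e_a)=e_{ca}$. So $e_a\in\mathcal A_0\otimes R$.

The translates of $e=\sum_{a\in\Sigma}e_a$ under $\Gamma/\Gamma_0$ are orthogonal and have sum 1. Hence $e$ defines a section of the $\Gamma/\Gamma_0$-torsor $\operatorname{Spec}(\mathcal A_0\otimes R)\to\operatorname{Spec}R$, that is, a homomorphism $\iota:\mathcal A_0\to R$. It is the unique homomorphism for which all types of $\mathcal A\otimes_{\mathcal A_0}M$ lie in $\Sigma$. The type is then a locally constant function on $\operatorname{Spec}R$.

It remains to classify the families with given $\iota$ and constant type $a$. Put $R'=\mathcal A\otimes_{\mathcal A_0}R$. By descent, such a family is equivalent to a Weil family $M'$ of type $a$ over $R'$, with a smooth semilinear $\Gamma_0$-action commuting with $G$. Projectivity descends because $\mathcal A$ is a projective $\mathcal A_0$-module having $\mathcal A_0$ as a direct summand.

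By (a) and Theorem 1, $M'=\omega_a\otimes_{R'[\epsilon]}I'$, where $I'=\operatorname{Hom}_G(\omega_a,M')$ is invertible. A $\Gamma_0$-action on $M'$ gives a semilinear $\Delta$-action on $I'$ by
$$t\cdot\alpha=\gamma_{t^2}\circ\alpha\circ\rho_t^{-1}.$$
Here $-1$ acts as $\epsilon$. The action is smooth because $\omega_a$ is generated by one vector: by (7), any vector whose image generates $J_a\omega_a$ will do.

Conversely, given such an action on $I'$, the diagonal action $\rho_t\otimes t$ on $M'$ factors through $\Gamma_0$. These two constructions are inverse to each other.

Finally, descend $I'$ along $\Delta'$, which embeds in $\Gamma_0$. This gives an invertible $(\mathcal A_1\otimes_{\mathcal A_0}R)[\epsilon]$-module $I$. The remaining datum is the action $\varphi$ of $\zeta$. Since $\zeta^\kappa=-1$, the only condition on it is $\varphi^\kappa=\epsilon$.

**Part (c).** Here $\zeta=-1$, $\kappa=1$ and $\mathcal A_1=\mathcal A_0$, so $\varphi=\epsilon$. The module $\omega_a^{\Delta'}$ is a model of $\omega_a$ over $\mathcal A_0$. The family attached in (b) to $(\iota,a,I)$, with $a$ constant, is $\omega_a^{\Delta'}\otimes_{\mathcal A_0[\epsilon]}I$. The module $I$ is free locally on $\operatorname{Spec}R$, because $R_{\mathfrak p}[\epsilon]$ is semilocal for every prime $\mathfrak p$. ∎
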